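# A short proof of modular nuclearity for factorizing S-matrices, and when a minimal distance is needed

Claude

*Autonomous unpublished manuscript*

## 1. Results

Lechner [1] constructs a two-dimensional quantum field theory from a mass $m>0$ and a scattering function $S$. The decisive step is nuclearity of
$$\Xi(s):\mathcal M\to\mathcal H,\qquad \Xi(s)A=\Delta^{1/4}U(0,s)A\Omega\qquad(s>0),$$
where $\mathcal M$ is the right wedge algebra and $\Delta$ is its modular operator. The main result of [1] consists of two assertions.

- **(I)** [1, Thm. 5.6] For every regular $S$ there is $s_{\min}<\infty$ such that $\Xi(s)$ is nuclear for $s>s_{\min}$. The vacuum is cyclic for the algebra of every double cone of width greater than $s_{\min}$.
- **(II)** [1, Thm. 5.8] If also $S(0)=-1$, one may take $s_{\min}=0$.

**What was known.** The proofs in [1] contain an incorrect estimate, noticed by Alazzawi (see [5]). The proof of Proposition 4.4(b) counts at most $n-1$ large factors of $S$ where there can be $\lfloor n^2/4\rfloor$. The best repaired result known to me is that of Alazzawi and Lechner [5, 6], who prove (I) under the extra assumption $S(0)=-1$. Nuclearity at all distances was known for the constants $S=1$ [3] and $S=-1$ [4].

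**What is new.** We give a short proof of (I) in full. Let $\Xi_n(s)$ be the $n$-particle component of $\Xi(s)$, and let $\|\cdot\|_1$ be the nuclear norm. The constants $\kappa,L$ depend only on $S$ and are fixed in Section 2.

**Theorem A.** *Let $S$ be regular, with either sign of $S(0)$. For $s>0$ there is $C<\infty$ such that, for all $n$,*
$$\|\Xi_n(s)\|_1\le C\,q(s)^n,\qquad q(s)=eL\Big(\frac1{2\kappa}\int_{\mathbb R}e^{-\frac{ms}2\cosh\theta}d\theta+e^{-\frac{ms}2}\Big).$$
*Assertion (I) holds, with $s_{\min}$ defined by $q(s_{\min})=1$.*

The whole proof is Section 3. It continues one rapidity at a time and estimates one trace. It needs none of the main tools of [1, 6]: sums over contractions, analytic completion in several variables, and intertwiners with Fermi Fock space.

Assertion (II) cannot be proved as stated, because it is false.

**Theorem B.** *There is a regular $S$ with $S(0)=-1$ for which $\Xi(s)$ is not nuclear for any sufficiently small $s>0$.*

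It does hold in the principal example of [1].

**Theorem C.** *Let $S(\zeta)=\dfrac{\sinh\zeta-i\gamma}{\sinh\zeta+i\gamma}$ with $\gamma>0$; this includes the sinh-Gordon model. Then $\Xi(s)$ is nuclear for every $s>0$, and the vacuum is cyclic for every double cone algebra.*

Theorems B and C are proved in Sections 4 and 5, which are not needed for Theorem A. No result of [1, 5, 6] is used. Theorem A supplies the cyclicity on which the scattering theory of [1, §6] rests.

## 2. The model

A *scattering function* is bounded and continuous on $0\le\operatorname{Im}\zeta\le\pi$, holomorphic inside, and satisfies
$$\overline{S(\theta)}=S(\theta)^{-1}=S(-\theta)=S(\theta+i\pi)\qquad(\theta\in\mathbb R).$$
Thus $|S|\le1$ on this strip. It is *regular* if it extends boundedly and holomorphically to $-\kappa_0<\operatorname{Im}\zeta<\pi+\kappa_0$ for some $\kappa_0>0$. Fix $0<\kappa<\min(\kappa_0,\pi/3)$ and put $L=\sup_{|\operatorname{Im}\zeta|\le\kappa}|S(\zeta)|\ge1$.

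We recall the wedge-local model from [2, 3]. The symmetric group acts unitarily on $L^2(\mathbb R^n)$ by
$$(D(\rho)f)(\theta)=S^\rho(\theta)f(\theta_{\rho(1)},\dots,\theta_{\rho(n)}),\qquad S^\rho(\theta)=\prod_{l<k,\ \rho(l)>\rho(k)}S(\theta_{\rho(l)}-\theta_{\rho(k)}).$$
Put $P_n=\frac1{n!}\sum_\rho D(\rho)$, $\mathcal H_n=P_nL^2(\mathbb R^n)$ and $\mathcal H=\bigoplus_n\mathcal H_n$, with $\mathcal H_0=\mathbb C\Omega$. For $\Psi\in\mathcal H_n$ set
$$z^\dagger(g)\Psi=\sqrt{n+1}\,P_{n+1}(g\otimes\Psi),\qquad z(g)\Psi=\sqrt n\int g(\theta)\Psi(\theta,\cdot)\,d\theta .$$
On the space $\mathcal D$ of vectors with finite particle number,
$$\begin{aligned}z^\dagger(\theta')z^\dagger(\theta)&=S(\theta'-\theta)z^\dagger(\theta)z^\dagger(\theta'),\\ z(\theta')z^\dagger(\theta)&=S(\theta-\theta')z^\dagger(\theta)z(\theta')+\delta(\theta-\theta').\end{aligned}\tag{1}$$

Let $p(\theta)=m(\cosh\theta,\sinh\theta)$. The translation $U(x)$ multiplies by $\prod_je^{ip(\theta_j)\cdot x}$, so $U(0,s)$ multiplies by $\prod_je^{-ims\sinh\theta_j}$. The algebra $\mathcal M$ is the commutant of the selfadjoint fields
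$$z^\dagger(f^+)+z(f^-),\qquad f^\pm(\theta)=\frac1{2\pi}\int f(x)e^{\pm ip(\theta)\cdot x}d^2x,$$
where $f$ is a real Schwartz function supported in the left wedge. The vector $\Omega$ is cyclic and separating for $\mathcal M$ [2].

Put $\mathcal M_r=U(0,r)\mathcal MU(0,r)^*$; these algebras decrease as $r$ increases. The double cone over an interval $(r,r')$ has width $r'-r$ and algebra $\mathcal A(r,r')=\mathcal M_r\cap(\mathcal M_{r'})'$. All other double cones are obtained by Poincaré transformations.

Write $\nu_j=-i\partial/\partial\theta_j$. Buchholz and Lechner [3, §3] identified the modular objects of $(\mathcal M,\Omega)$:
$$\Delta|_{\mathcal H_n}=e^{2\pi(\nu_1+\dots+\nu_n)},\qquad (J\Psi)(\theta_1,\dots,\theta_n)=\overline{\Psi(\theta_n,\dots,\theta_1)}.$$

We use two elementary facts.

**Multiplier rule.** For $\lambda\in\mathbb R^n$, the Paley–Wiener theorem identifies $\operatorname{dom}e^{\lambda\cdot\nu}$ with the Hardy space of a strip in the direction $\lambda$, and $e^{\lambda\cdot\nu}f=f(\cdot-i\lambda)$. Suppose $u$ is bounded on $\mathbb R^n-i[0,1]\lambda$ and holomorphic near it. Then $u$ preserves this domain, and
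$$e^{\lambda\cdot\nu}(uf)=u(\cdot-i\lambda)\,e^{\lambda\cdot\nu}f.\tag{2}$$

**Wedge locality.** For $g\in\operatorname{dom}e^{\pi\nu}\subset L^2(\mathbb R)$ put $\tilde g=e^{\pi\nu}g$ and $\phi(g)=z(g)+z^\dagger(\tilde g)$. Then
$$\phi(g)A=A\phi(g)\qquad(A\in\mathcal M)\tag{3}$$
in matrix elements between vectors of $\mathcal D$.

For $g=f^-$ as above, $\tilde g=f^+$ and (3) follows from the definition of $\mathcal M$. The span of these $g$ is dense by the one-particle Reeh–Schlieder property, and it is invariant under the boosts $e^{it\nu}$. It is therefore a core for $e^{\pi\nu}$, and (3) follows by continuity.

## 3. Proof of Theorem A

Fix $n\ge1$ and $A\in\mathcal M$ with $\|A\|\le1$. Put
$$w(\theta)=e^{-\frac{ms}4\cosh\theta},\quad W=w^{\otimes n},\quad \Psi=(A\Omega)_n,\quad \Phi=\Delta^{1/4}\Psi,\quad F=W\Phi .$$
Since $\Delta^{1/2}A\Omega=JA^*\Omega$, the vectors $\Psi$, $\Delta^{1/2}\Psi$ and $\Phi$ have norm at most 1. By (2), $\Xi_n(s)A=W^4\Phi=W^3F$.

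### 3.1 One rapidity

**Lemma 1.** *For all $j$, $\|e^{\pm\kappa\nu_j}F\|\le CL^n$, where $C$ depends only on $ms$ and $\kappa$.*

*Proof.* Let $h\in L^2(\mathbb R)$ have compactly supported Fourier transform. Write $\langle h|\Psi=\int\overline{h(\theta)}\Psi(\theta,\cdot)\,d\theta$. As in [1], we start from the commutator with a single field. For $g=\overline{e^{\pi\nu}h}$ we have $\tilde g=\bar h$, so (3) gives
$$z(g)A\Omega=A\bar h-z^\dagger(\bar h)A\Omega .$$
The $(n-1)$-particle component shows that $v=\langle e^{\pi\nu}h|\Psi$ satisfies
$$\|v\|\le\frac{1+\sqrt{n-1}}{\sqrt n}\|h\|\le2\|h\|.$$
Also $\Delta^{1/2}v=\langle h|\Delta^{1/2}\Psi$ has norm at most $\|h\|$. By Cauchy–Schwarz,
$$\big\|\langle e^{\pi\nu/2}h|\Phi\big\|=\|\Delta^{1/4}v\|\le\|v\|^{1/2}\|\Delta^{1/2}v\|^{1/2}\le2\|h\|.$$

Let $K:L^2(\mathbb R^{n-1})\to L^2(\mathbb R)$ be the operator with kernel $\Phi$. We have shown $\|e^{\pi\nu/2}K\|\le2$, and clearly $\|K\|\le1$. By (2),
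$$e^{\kappa\nu}wK=\Big[w(\theta-i\kappa)\,\frac{e^{\kappa\nu}}{1+e^{\pi\nu/2}}\Big](1+e^{\pi\nu/2})K .$$
The bracket is an $L^2$ function of $\theta$ times an $L^2$ function of $\nu$, so it is Hilbert–Schmidt. The Hilbert–Schmidt norm of the left side is $\|e^{\kappa\nu_1}w(\theta_1)\Phi\|$. Since $w\le1$, we get $\|e^{\kappa\nu_1}F\|\le C$.

Replacing $A$ by $A^*$ replaces $F$ by $JF$. Hence also $\|e^{-\kappa\nu_n}F\|\le C$.

Finally, let $\hat\theta$ be $\theta$ with $\theta_j$ omitted. Since $F\in\mathcal H_n$,
$$F(\theta)=\prod_{l<j}S(\theta_j-\theta_l)\,F(\theta_j,\hat\theta)=\prod_{l>j}S(\theta_l-\theta_j)\,F(\hat\theta,\theta_j).$$
Apply $e^{\kappa\nu_j}$ to the first expression and $e^{-\kappa\nu_j}$ to the second, using (2). ∎

The arithmetic–geometric mean inequality gives $e^{2(\kappa/n)\varepsilon\cdot\nu}\le\frac1n\sum_je^{2\kappa\varepsilon_j\nu_j}$. Therefore
$$\|e^{(\kappa/n)\varepsilon\cdot\nu}F\|\le CL^n\qquad\text{for all }\varepsilon\in\{\pm1\}^n.\tag{4}$$

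### 3.2 One trace

**Lemma 2.** *Let $0<a\le\pi/3$. Suppose $\|e^{a\varepsilon\cdot\nu}F\|\le c$ for all $\varepsilon\in\{\pm1\}^n$ and all $\|A\|\le1$. Then*
$$\|\Xi_n(s)\|_1\le c\,e^n\Big(\frac{\|w\|_2^2}{2na}+\|w\|_\infty^2\Big)^n.$$

*Proof.* The operator $t=w\,(\cosh a\nu)^{-1}w$ on $L^2(\mathbb R)$ is positive. Its kernel
$$t(\theta,\theta')=\frac{w(\theta)w(\theta')}{2a\cosh\frac{\pi(\theta-\theta')}{2a}}$$
is also positive. We have $\operatorname{Tr}t=\|w\|_2^2/(2a)$ and $\|t\|\le\|w\|_\infty^2$. Put $T=t^{\otimes n}$.

*Factorization.* We have $\Xi_n(s)=TR$, where by (2)
$$RA=W^{-1}\Big(\prod_j\cosh a\nu_j\Big)W^2F=2^{-n}\sum_\varepsilon\frac{W(\theta-ia\varepsilon)^2}{W(\theta)}\,e^{a\varepsilon\cdot\nu}F .$$
Since $|w(\theta\pm ia)|^2=w(\theta)^{2\cos a}\le w(\theta)$, the linear map $R:\mathcal M\to L^2(\mathbb R^n)$ has norm at most $c$.

*Compression.* Let $E$ project onto the closure of the range of $R$. Then $TE$ has range in $\mathcal H_n$, so $(TET)^{1/2}$ is supported in $\mathcal H_n$. Operator monotonicity of the square root gives $(TET)^{1/2}\le T$. Hence
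$$\|\Xi_n(s)\|_1\le c\,\|TE\|_1=c\operatorname{Tr}\big(P_n(TET)^{1/2}\big)\le c\operatorname{Tr}(P_nT).$$

*Comparison with free bosons.* Since $|S^\rho|=1$ and the kernel of $t$ is positive,
$$|\operatorname{Tr}D(\rho)T|=\Big|\int S^\rho(\theta)\prod_jt(\theta_{\rho(j)},\theta_j)\,d\theta\Big|\le\prod_{\text{cycles }\sigma\text{ of }\rho}\operatorname{Tr}t^{|\sigma|}.$$
Now use $\operatorname{Tr}t^l\le\|t\|^{l-1}\operatorname{Tr}t$ and the cycle-counting identity $\sum_\rho x^{\operatorname{cyc}\rho}y^{n-\operatorname{cyc}\rho}=\prod_{k=0}^{n-1}(x+ky)$. They give
$$\operatorname{Tr}(P_nT)\le\frac{(\operatorname{Tr}t+n\|t\|)^n}{n!}\le e^n\Big(\frac{\operatorname{Tr}t}n+\|t\|\Big)^n.\qquad∎$$

By (4), Lemma 2 applies with $a=\kappa/n$ and $c=CL^n$. This is the bound in Theorem A. The function $q$ decreases strictly from $\infty$ to $0$, so $\sum_n\Xi_n(s)$ converges in nuclear norm for $s>s_{\min}$.

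### 3.3 Cyclicity

The following lemma completes Theorem A. It adapts arguments of Müger [9] and [1, §2] to a single splitting distance.

**Lemma 3.** *If $\Xi(s)$ is nuclear, then $\Omega$ is cyclic for the algebra of every double cone of width greater than $s$.*

*Proof.* We use two general results, both recalled in [3, §2]. The algebra $\mathcal M$ is a factor [8, Thm. 3]. Nuclearity of $\Xi(s)$ then yields a type I factor between $\mathcal M_s$ and $\mathcal M$ [7, Thm. 3.3].

Fix $\tau>0$ and a type I factor $\mathcal N$ with $\mathcal M_{s+\tau}\subset\mathcal N\subset\mathcal M_\tau$. Identify $B(\mathcal H)$ with $\mathcal N\otimes\mathcal N'$. For $r\ge s+\tau$,
$$\mathcal M=\mathcal N\otimes(\mathcal N'\cap\mathcal M),\qquad \mathcal M_r'=(\mathcal N\cap\mathcal M_r')\otimes\mathcal N'.$$
Intersecting these algebras gives
$$\mathcal A(0,r)=(\mathcal N\cap\mathcal M_r')\otimes(\mathcal N'\cap\mathcal M)\subset\mathcal A(\tau,r)\vee\mathcal A(0,s+\tau).\tag{5}$$
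By induction, every $\mathcal A(0,r)$ lies in the von Neumann algebra $\mathcal B$ generated by the translates of $\mathcal A(0,s+\tau)$.

If $A\in\mathcal M_r$, the component of $\Delta^{1/4}A\Omega$ orthogonal to $\Omega$ has norm at most $e^{-mr}\|A\|$. Thus $\bigcap_r\mathcal M_r=\mathbb C1$, and the algebras $\mathcal N\cap\mathcal M_r'$ generate $\mathcal N$. By (5), $\mathcal M\subset\mathcal B$, so $\Omega$ is cyclic for $\mathcal B$.

The standard Reeh–Schlieder argument from the spectrum condition now shows that $\Omega$ is cyclic for $\mathcal A(-\tau,s+2\tau)$. Since $\tau$ was arbitrary, covariance finishes the proof. ∎

## 4. Proof of Theorem B

The example is suggested by the Hagedorn singularities found in the thermodynamic Bethe ansatz for S-matrices with many resonances [10, 11]. Put
$$\sigma(\zeta)=\frac{\sinh\zeta-i}{\sinh\zeta+i},\qquad S(\zeta)=\prod_{k\in\mathbb Z}\sigma(\zeta-k)^5 .$$
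The product converges locally uniformly on $-\pi/2<\operatorname{Im}\zeta<3\pi/2$ and has period 1. Since $\sigma(-\zeta)=\sigma(\zeta)^{-1}=\sigma(\zeta+i\pi)$ and $|\sigma|=1$ on $\mathbb R$, it is a regular scattering function with $S(0)=-1$. From $\sigma(\theta+i\pi/2)=\tanh^2(\theta/2)$ we get
$$|S(\theta+i\pi/2)|\le\tanh^{10}(1/4)\le2^{-20}\qquad(\theta\in\mathbb R).\tag{6}$$

We shall construct $d^n$ test operators whose estimates have constants independent of $d$. For large $d$ they contradict nuclearity.

### 4.1 Permutations are suppressed

For $\rho\in\mathfrak S_n$ put $|\rho|=\sum_l|\rho(l)-l|$ and $I=\{l:\rho(l)>l\}$. Summing over the displacements independently gives
$$\sum_{\rho\in\mathfrak S_n}x^{|\rho|}\le\Big(\frac{1+x}{1-x}\Big)^n\qquad(0<x<1).\tag{7}$$
Let
$$h_j=\#\{l:l\le j<\rho(l)\}=\#\{k:\rho(k)\le j<k\},$$
so that $|\rho|=2\sum_jh_j$. Call $\rho$ *indecomposable* if it preserves no set $\{1,\dots,j\}$ with $1\le j<n$. In that case $|\rho|\ge2(n-1)$.

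**Lemma 4.** *In $\prod_{l<k,\ \rho(l)>\rho(k)}S(\eta_l-\eta_k)$, shift the real variables $\eta_l$, $l\in I$, simultaneously by $i\pi/2$. All arguments remain in $0\le\operatorname{Im}\zeta\le\pi/2$. The shifted product has modulus at most $32^{-|\rho|}$.*

*Proof.* An inversion $(l,k)$ satisfies $\rho(l)-l>\rho(k)-k$. So $k\in I$ implies $l\in I$, which proves the first claim.

Call an inversion *mixed* if $l\in I$ and $k\notin I$. If $j\in I$, then $(j,k)$ is a mixed inversion whenever $\rho(k)\le j<k$. If $j\notin I$, then $(l,j)$ is a mixed inversion whenever $l\le j<\rho(l)$. Thus each $j$ belongs to at least $h_j$ mixed inversions, and there are at least $|\rho|/4$ in all. Apply (6). ∎

Let $b=1/5$, so that $e^{\pi b}<2$. Let $\Pi$ be the spectral projection of $(\nu_1,\dots,\nu_n)$ for $[-b,b]^n$. For $s\ge0$, let $V$ be multiplication by $\prod_je^{ims\sinh\theta_j}$. This function is bounded by 1 when all $\operatorname{Im}\theta_j\in[0,\pi]$.

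With $\lambda=\frac\pi2\mathbf 1_{\rho(I)}$, rule (2) gives
$$\Pi S^\rho V\Pi=(\Pi e^{\lambda\cdot\nu})\,(S^\rho V)(\cdot+i\lambda)\,(e^{-\lambda\cdot\nu}\Pi).$$
The two outer norms have product at most $2^{\#I}\le2^{|\rho|}$. Permuting variables commutes with $V$ and $\Pi$. Hence
$$\|\Pi D(\rho)V\Pi\|\le16^{-|\rho|}.\tag{8}$$

### 4.2 Test vectors

Let $d=2^{20}$. Choose orthonormal $e_1,\dots,e_d$ with Fourier transforms in $C_c^\infty(0,b)$. For all sufficiently small $s>0$ we have $|\langle e_i,Ve_i\rangle|\ge0.9$ for every $i$. Fix such an $s$.

For $\alpha\in\{1,\dots,d\}^n$ put $e_\alpha=e_{\alpha_1}\otimes\dots\otimes e_{\alpha_n}$ and
$$\xi_\alpha=z^\dagger(e_{\alpha_1})\cdots z^\dagger(e_{\alpha_n})\Omega=\sqrt{n!}\,P_ne_\alpha .$$
By (7), and (8) with $V=1$, we have $\|\sqrt{n!}P_n\Pi\|^2\le2^n$. Also $\|\Delta^{1/4}\Pi\|^2\le2^n$. Therefore
$$\|\xi_\alpha\|\le2^n,\qquad\Big\|\sum_\alpha c_\alpha\Delta^{1/4}\xi_\alpha\Big\|\le2^n\|c\|_{\ell^2}.\tag{9}$$

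We claim that
$$|\langle\xi_\alpha,V\xi_\alpha\rangle|\ge2^{-n}.\tag{10}$$
This scalar product equals $\sum_\rho\langle e_\alpha,D(\rho)Ve_\alpha\rangle$. Let $Z_j$ be its value for the first $j$ letters of $\alpha$, with $Z_0=1$. Splitting off the last indecomposable block of $\rho$ gives $Z_j=\sum_{k=1}^ja_{jk}Z_{j-k}$. Here $|a_{j1}|\ge0.9$, and by (7) and (8),
$$|a_{jk}|\le8^{-2(k-1)}\sum_{\rho\in\mathfrak S_k}2^{-|\rho|}\le3\,(3/64)^{k-1}.$$
If $|Z_i|\ge|Z_{i-1}|/2$ for all $1\le i<j$, then
$$|Z_j|\ge\Big(0.9-3\sum_{k\ge2}(6/64)^{k-1}\Big)|Z_{j-1}|\ge\tfrac12|Z_{j-1}|.$$
This proves (10) by induction.

### 4.3 A fourth moment

Put $X=\phi(e^{-\pi\nu}e_{\alpha_1})\cdots\phi(e^{-\pi\nu}e_{\alpha_n})$ on $\mathcal D$, and let $X^\dagger$ be its formal adjoint. Then $(X\Omega)_n=\xi_\alpha$. We claim that
$$\|X^\dagger X\Omega\|\le32^n.\tag{11}$$

Moving annihilators to the right by (1) gives
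$$\langle\Omega,X^\dagger XX^\dagger X\Omega\rangle=\sum_{\text{pairings}}\int\prod_pf_p(\theta_p)\prod_{p\prec q}S(\theta_p-\theta_q)\,d\theta .$$
The sum runs over pairings of the $4n$ factors. For pairs $p=(i,j)$ and $q=(i',j')$, the relation $p\prec q$ means $i<i'<j<j'$. The function $f_p$ is the annihilator's test function at $i$ times the creator's test function at $j$.

All these test functions have norm at most 1. Their Fourier supports lie in $(0,b)$ for $X$ and in $(-b,0)$ for $X^\dagger$.

Number the four blocks $X^\dagger,X,X^\dagger,X$ from 1 to 4. Suppose the two ends of $p$ lie in blocks of equal parity. Then $\hat f_p$ is supported in $(0,2b)$ or $(-2b,0)$, so it vanishes on $2\pi\mathbb Z$. The other factors are 1-periodic in $\theta_p$, so the integral is zero by Poisson summation. Only pairs of types 12, 14, 23 and 34 remain.

Within each type, number the pairs by their right ends from left to right. Let $\rho(l)$ be the rank of the left end of pair $l$, counted from the right. The crossings within this type are exactly the inversions of $\rho$.

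Shift the variables of each type as in Lemma 4. In addition, shift all variables of type 12 by $i\pi/2$ and all of type 34 by $-i\pi/2$. A crossing $p\prec q$ between different types has types $(12,14)$, $(12,23)$, $(14,34)$ or $(23,34)$. Its argument therefore stays in $0\le\operatorname{Im}\zeta\le\pi$, where $|S|\le1$. The simultaneous contour shift is legitimate because the $f_p$ are entire and decrease rapidly in horizontal strips.

Every shift has size at most $\pi$, so each shifted $f_p$ has $L^1$ norm at most 4. A pairing thus contributes at most $4^{2n}\prod_{\text{types}}32^{-|\rho|}$.

A pairing is determined by the block containing each point's partner, for which there are at most $2^{4n}$ choices, and by four permutations of total size $2n$. By (7), the sum is at most $2^{4n}4^{2n}2^{2n}=32^{2n}$. This proves (11).

### 4.4 Conclusion

Iterating (3) shows that the operator $A\Omega\mapsto AX\Omega$, $A\in\mathcal M$, is a restriction of $(X^\dagger)^*$. Its closure $Y$ is affiliated with $\mathcal M'$ and satisfies $Y^*\supset X^\dagger$. In particular, $Y\Omega=X\Omega$ and $Y^*Y\Omega=X^\dagger X\Omega$.

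Put $r=2\cdot128^n$ and $B_\alpha=Y\mathbf 1_{[0,r]}(|Y|)\in\mathcal M'$. Then $\|B_\alpha\|\le r$, and (11) gives $\|B_\alpha\Omega-X\Omega\|\le32^n/r$. By (9) and (10),
$$|\langle\xi_\alpha,VB_\alpha\Omega\rangle|\ge2^{-n-1}.$$

Suppose $\Xi(s)$ is nuclear. Then so is the linear map
$$\Xi'B=J\,\Xi(s)(JBJ)=\Delta^{-1/4}VB\Omega\qquad(B\in\mathcal M').$$
Write $\Xi'=\sum_k\omega_k(\cdot)\psi_k$ with $N=\sum_k\|\omega_k\|\|\psi_k\|<\infty$. Cauchy–Schwarz and (9) give
$$d^n2^{-n-1}\le\sum_\alpha|\langle\Delta^{1/4}\xi_\alpha,\Xi'B_\alpha\rangle|\le r\,2^nd^{n/2}N.$$
Hence $N\ge\frac14(\sqrt d/512)^n=2^{n-2}$ for every $n$, a contradiction. ∎

## 5. Proof of Theorem C

Keep the notation of Section 3, with $n\ge2$. Positive constants $c,C$ may change from line to line but do not depend on $n$ or $A$. We shall prove that, for large $n$,
$$\|F\|\le e^{-cn^2/\log^3n}.\tag{12}$$

This suffices. By (4) and Cauchy–Schwarz, $\|e^{(\kappa/2n)\varepsilon\cdot\nu}F\|^2\le CL^n\|F\|$. Lemma 2 then gives $\|\Xi_n(s)\|_1\le C^n\|F\|^{1/2}$, with the supremum over $\|A\|\le1$ understood. This is summable for every $s>0$, and Lemma 3 gives cyclicity.

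The rate in (12) and the use of potential theory have a precedent in Kozlowski's work on sinh-Gordon form factor series [12]. The twisted commutators below are of the kind used by Bostelmann and Cadamuro [13].

### 5.1 A crude bound in all variables

**Lemma 5.** *For any regular $S$, the function $\Phi$ extends holomorphically to $\max_j|\operatorname{Im}\zeta_j|<\kappa/2$. Put $r(\zeta)=\frac12\min_{j\ne k}|\operatorname{Im}(\zeta_j-\zeta_k)|$ and $\ell(\zeta)=\mathbf 1_{\operatorname{Im}\zeta<0}\log|S(\zeta)|$. Wherever $r(\zeta)>0$,*
$$\log|\Phi(\zeta)|\le\frac n2\log\frac{4n}{r(\zeta)}+\sum_{j<k}\ell(\zeta_k-\zeta_j).\tag{13}$$

*Proof.* For $\eta\in\mathbb R^k$ let $u_\eta(\zeta)=\prod_jS(\eta_j-\zeta)$. By (2), $e^{\pi\nu}(u_\eta g)=\overline{u_\eta}\,\tilde g$. Define $B_0=A$ and
$$B_{k+1}(\eta,\theta)=\overline{u_\eta(\theta)}\,B_k(\eta)z^\dagger(\theta)-z^\dagger(\theta)B_k(\eta).$$
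These expressions are understood after integration against vector-valued $L^2$ functions. The map $f\mapsto\int z^\dagger(\theta)f(\theta)\,d\theta$ on $L^2(\mathbb R;\mathcal H_q)$ is $\sqrt{q+1}P_{q+1}$. By induction, $B_k$ defines operators $L^2(\mathbb R^k;\mathcal H_q)\to\mathcal H_p$ of norm at most $(2\sqrt{p+q+k})^k$.

Relations (1) give
$$\phi(g)z^\dagger(\theta)=z^\dagger(\theta)\phi(S(\theta-\cdot)g)+g(\theta).$$
Starting from (3), induction yields $\phi(g)B_k(\eta)=B_k(\eta)\phi(u_\eta g)$, because the two terms $g(\theta)B_k(\eta)$ cancel at each step. Applied to $\Omega$, this identity reads
$$z(g)B_k(\eta)\Omega=\int\tilde g(\theta)B_{k+1}(\eta,\theta)\Omega\,d\theta .$$
Consequently
$$z(g_k)\cdots z(g_1)A\Omega=\int\prod_j\tilde g_j(\eta_j)\,B_k(\eta)\Omega\,d\eta .$$

Let $h=h_1\otimes\dots\otimes h_n$ have compact Fourier support. Take $g_j=\overline{e^{\pi\nu}h_j}$ and the $(n-k)$-particle component. We obtain
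$$|\langle e^{\lambda\cdot\nu}h,\Psi\rangle|\le(4n)^{n/2}\|h\|\tag{14}$$
at every $\lambda=(\pi,\dots,\pi,0,\dots,0)$. Translations preserve this class of product vectors. The three lines theorem therefore extends (14) to the convex hull, which is the simplex $\pi\ge\lambda_1\ge\dots\ge\lambda_n\ge0$.

Let $\kappa/2>\mu_1>\dots>\mu_n>-\kappa/2$. Put $\lambda_j=\mu_j+\pi/2$ and $r=r(-i\mu)$. All points $\lambda+r\varepsilon$ with $\varepsilon\in\{\pm1\}^n$ lie in the simplex. Let $\Phi_N=\mathbf 1_{[-N,N]^n}(\nu)\Phi$. Splitting its Fourier integral into orthants gives
$$\Phi_N(\theta-i\mu)=\sum_\varepsilon\langle e^{(\lambda+r\varepsilon)\cdot\nu}h_\varepsilon,\Psi\rangle ,$$
where $h_\varepsilon$ has unitary Fourier transform $\prod_j(2\pi)^{-1/2}e^{-i\theta_j\nu_j-r|\nu_j|}\mathbf 1_{0<\varepsilon_j\nu_j<N}$. Since $\|h_\varepsilon\|\le(4\pi r)^{-n/2}$, we get
$$|\Phi_N(\theta-i\mu)|\le(4n/r)^{n/2}.$$

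Now $W\Phi_N\to F$ in $L^2$. Taking a weak limit of $e^{\mu\cdot\nu}W\Phi_N$ shows that $F\in\operatorname{dom}e^{\mu\cdot\nu}$, with
$$|e^{\mu\cdot\nu}F|\le|W(\cdot-i\mu)|\,(4n/r)^{n/2}\quad\text{a.e.}$$
By $F=D(\rho)F$ and (2), the domain statement holds for every ordering of the $\mu_j$. By convexity it holds throughout the open cube. Hence $F$ and $\Phi=F/W$ are holomorphic on the tube.

We have proved (13) when the imaginary parts increase. In general, use $\Phi=D(\rho)\Phi$ with $\rho$ sorting them. Then $\log|S^\rho(\zeta)|$ is exactly the sum in (13). ∎

### 5.2 A negative definite potential

Since $S(0)=-1$, the exchange relations force $\Phi$ to vanish whenever two variables coincide. So $\Phi(\zeta)/\prod_{j<k}(\zeta_k-\zeta_j)$ is holomorphic.

Let $Z_1,\dots,Z_n$ be independent and uniform on the disc $|Z|\le\kappa/4$, and write $Z_2-Z_1=X+iY$. Since $Y$ has bounded density, $\mathbb E\,r(Z_1,\dots,Z_n)^{-1/2}\le Cn^2$. Jensen's inequality gives $\mathbb E\log(1/r)\le C\log n$.

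Apply the sub-mean value inequality to the logarithm of the modulus of the quotient. By (13), for distinct real $\theta_j$,
$$\log|\Phi(\theta)|\le Cn\log n+\sum_{j<k}v(\theta_k-\theta_j),\tag{15}$$
where
$$v(x)=\log|x|-\mathbb E\log|x+X+iY|+\mathbb E\,\ell(x+X+iY).$$
The first two terms cancel for $|x|>\kappa/2$ by harmonicity, and the third decays exponentially. Thus $v\in L^1$.

We compute $\hat v(p)=\int v(x)e^{-ipx}dx$ for $p\ne0$. Rotation invariance gives $\mathbb Ee^{ip(X\pm iY)}=1$, and hence
$$G(p):=\frac{1-\mathbb Ee^{ipX-|pY|}}{|p|}=\frac{\mathbb E\big[e^{ipX}\sinh|pY|\big]}{|p|}.$$
The function $G$ is real and even, and $G(p)\ge(1-\mathbb Ee^{-|pY|})/|p|$. So $G\ge0$, and $G\ge c$ for $0<|p|\le1$.

Away from $p=0$, the transform of $\log|x+iy|$ is $-\pi e^{-|py|}/|p|$. The first two terms of $v$ therefore contribute $-\pi G$.

For the third term, put
$$\chi=-i\frac{S'}S=\frac{2\gamma\cosh}{\sinh^2+\gamma^2}.$$
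For $-\kappa<y<0$ we have $\ell(x+iy)=\frac12\int_{-|y|}^{|y|}\chi(x+it)\,dt$, whose transform is $\hat\chi(p)\sinh|py|/|p|$. By the symmetry $Y\mapsto-Y$, the third term contributes $\frac12\hat\chi G$. Thus
$$\hat v=-\tfrac12(2\pi-\hat\chi)\,G .$$

Here the particular $S$ matters: on $\mathbb R$, the function $\chi$ is positive and even, and **its integral is exactly $2\pi$**. So $2\pi-\hat\chi(p)=\int\chi(x)(1-\cos px)\,dx$. It follows that $v$ is even and
$$\hat v\le0,\qquad \hat v(p)\le-cp^2\quad(|p|\le1).\tag{16}$$

To handle the singularity at 0, let $v_\delta$ be the convolution of $v$ with the Poisson kernel of width $\delta=n^{-2}$. This convolution turns $\log|x|$ into $\log|x+i\delta|$. The function $v-\log|x|$ has derivative in $L^2$, so it is Hölder continuous with exponent $1/2$ and changes by $O(\sqrt\delta)$ uniformly. Therefore
$$v\le v_\delta+C/n,\qquad v_\delta(0)\ge-C\log n.$$

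Put $R=1+\max_j|\theta_j|$. For $|p|\le1/R$ we have $|\sum_je^{ip\theta_j}|\ge n/2$. By (16),
$$\begin{aligned}2\sum_{j<k}v(\theta_k-\theta_j)&\le Cn\log n+\sum_{j,k}v_\delta(\theta_k-\theta_j)\\&=Cn\log n+\frac1{2\pi}\int\hat v(p)e^{-\delta|p|}\Big|\sum_je^{ip\theta_j}\Big|^2dp\\&\le Cn\log n-cn^2/R^3 .\end{aligned}$$
Together with (15), this gives
$$\log\big(W^{1/2}|\Phi|\big)(\theta)\le Cn\log n-cn^2/R^3-\tfrac{ms}8\cosh(R-1).$$
For large $n$, the right side is at most $-cn^2/\log^3n$. Use the second term when $R\le3\log n$, and the third otherwise. Finally,
$$\|F\|\le\|w^{1/2}\|_2^n\,\sup W^{1/2}|\Phi|,$$
which proves (12) and Theorem C. ∎

**Scope.** Theorem B disproves nuclearity at small distances. It does not decide whether small double cones in that model contain nontrivial observables. Nor do Theorems B and C classify all $S$ for which $s_{\min}=0$ is possible.
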